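\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark*}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Expanders and Minimum Broadcast Graphs]{Exact Broadcast Times of Expanders and Minimum Broadcast Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{broadcast time} of a graph is the number of rounds needed to spread a message from any one vertex to all the others, when each informed vertex may call one neighbour per round. We show that regular expanders of large degree and logarithmic girth meet the natural counting bound exactly. This determines the largest order of a graph with maximum degree \(d\) and broadcast time \(t\), for all large \(d\) and every \(t\), and the least maximum degree of an \(n\)-vertex graph with broadcast time \(\lceil\log_2 n\rceil\), for all large \(n\). We also find the least number of edges of such a graph when \(n=2^k-1\) or \(n=2^k-6\) and \(k\) is large, showing that lower bounds of Labahn and Sacl\'e are attained.
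\end{abstract}

\maketitle

\section{Introduction}
Graphs are finite and simple, and logarithms are to base \(2\) unless another base is shown. We write \(\lambda(G)\) for the second largest absolute value of an eigenvalue, counted with multiplicity, of the simple random walk on \(G\). A \emph{broadcast} begins with one informed vertex, the \emph{originator}. In each round some of the informed vertices call distinct uninformed neighbours, one each, and so inform them; the broadcast ends when all vertices are informed. The \emph{broadcast time} of \(G\) is the least \(t\) such that \(t\) rounds suffice from every originator. If \(G\) has \(n\) vertices then this is at least \(\lceil\log n\rceil\), and \(G\) is a \emph{broadcast graph} if equality holds. Let \(B(n)\) and \(D(n)\) be the least number of edges and the least maximum degree of a broadcast graph on \(n\) vertices, and let \(N(d,t)\) be the largest order of a graph with maximum degree at most \(d\) and broadcast time at most \(t\).

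The function \(B(n)\) was introduced in 1979 by Farley, Hedetniemi, Mitchell and Proskurowski \cite{FHMP}, who found \(B(2^k)\). Khachatrian and Haroutunian \cite{KH} and Dinneen, Fellows and Faber \cite{DFF} later found \(B(2^k-2)\). Broadcasting with bounded degree was studied in \cite{BHLP,CGV,LP}, and the problem of determining \(N(d,t)\) is posed in \cite{DFF} as an analogue of the degree/diameter problem. Grigni and Peleg \cite{GP} determined \(B(n)\) and \(D(n)\) up to constant factors.

More recent work has improved the general constructions \cite{AFH,AHR}, but exact results remain scarce (see the discussion in \cite{FH}). In Section \ref{sec:exp} we prove that an expander of large girth can broadcast without wasting a single call before the last round. We use this to determine \(N(d,t)\) for large \(d\) and \(D(n)\) for large \(n\) in Section \ref{sec:deg}, and two new infinite families of values of \(B(n)\) in Section \ref{sec:edges}.

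\section{Broadcasting in Expanders}\label{sec:exp}

We begin with the counting bound. Put \(a_\kappa(0)=1\), \(a_\kappa(t)=0\) for \(t<0\), and \(a_\kappa(t)=a_\kappa(t-1)+\dots+a_\kappa(t-\kappa)\) for \(t\geq1\). If the maximum degree is at most \(d\), then no vertex makes more than \(d-1\) calls after the first call of the broadcast, and the count is largest when all calls are made without delay. So at most
\[M(d,t)=2\sum_{j<t}a_{d-1}(j)\]
vertices are informed in \(t\geq1\) rounds.

Call a broadcast \emph{perfect} if, in every round except possibly the last, each informed vertex makes a call unless it has already shared a call with every one of its neighbours.

\begin{thm}\label{main}
For every \(c>0\) the following holds for all sufficiently large \(d\). Let \(G\) be a graph on \(n\geq2^{\sqrt d}\) vertices, with girth at least \(c\log_d n\) and \(\lambda(G)\leq d^{-c}\). Suppose that either
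\begin{enumerate}
\item[(i)] \(G\) is \(d\)-regular, or
\item[(ii)] every degree is \(d-1\) or \(d\), and \(\log n\leq2^{d+3}\).
\end{enumerate}
Then for every edge \(uv\) there is a perfect broadcast whose first call is from \(u\) to \(v\).
\end{thm}

In case (i) a perfect broadcast has informed exactly \(M(d,t)\) vertices after each round \(t\) before the last. The broadcast time of \(G\) is therefore exactly
\[T=\min\{t:M(d,t)\geq n\}.\]

\begin{remark*}
A vertex informed more than \(d\) rounds before the end must find \emph{all} of its other neighbours available, so we have to keep the branches of the broadcast far apart. They must also be spread evenly enough to reach every vertex. We maintain both properties at a decreasing sequence of scales, and finish with Hall's theorem.
\end{remark*}

For the rest of this section \(G\), \(uv\) and \(T\) are as above, in either case. We assume \(c\leq1/10\) and put \(\gamma=c/20\). Asymptotic notation refers to \(d\to\infty\), uniformly in all parameters other than \(c\).

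\subsection{Choosing without conflicts}
We use the symmetric Local Lemma and the expander mixing lemma (see \cite{AS}), and the following consequence of Bernstein's inequality. If \(S\) is a sum of independent \([0,1]\)-valued variables, \(0<\beta\leq1\) and \(t>0\), then
\begin{equation}\label{bern}
\Pr\left(|S-\E S|>\beta\,\E S+t\right)\leq2\exp(-\beta t/3).
\end{equation}
Our first lemma combines the Local Lemma approach to independent transversals \cite{Alon} with control of weight functions, in the spirit of \cite{EGJ}.

\begin{lem}\label{select}
Let \(\eps>0\) be sufficiently small and \(1\leq K\leq\exp(1/\eps)\). Let \((\Omega_x)\) be a finite family of disjoint finite probability spaces, whose elements we call options. Some pairs of options from different spaces conflict, and the options conflicting with any given one have total probability at most \(\eps^{10}\). We are also given some functions from the options to \([0,1]\), called tests. Suppose that each test is nonzero on at most \(K\) spaces, at most \(K\) tests are nonzero on each space, and each space has conflicts with at most \(K\) others.

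Then we can choose one option from each space, with no conflicts, so that for every test \(f\) the sum of \(f\) over the chosen options differs from \(\mu(f)=\sum_a\Pr(a)f(a)\) by at most \(\eps\mu(f)+\eps^{-5}\).
\end{lem}

\begin{proof}
Add the indicator function of each \(\Omega_x\) to the tests. Draw \(Q=\lceil\eps^{-6}\rceil\) independent samples from each space, in some fixed order, and delete every sample which conflicts with an earlier one.

Fix a test \(f\), write \(\mu=\mu(f)\), and let \(f'(b)=Q\sum\Pr(a)f(a)\), summed over the options \(a\) conflicting with \(b\). Then \(f'\leq1\). Let \(S\) and \(S'\) be the sums of \(f\) and \(f'\) over all samples, so that \(\E S=Q\mu\) and \(\E S'\leq2\eps^4Q\mu\). Let \(Y\) be the sum of \(f\) over the deleted samples. As the samples are revealed, the increments of \(Y\) lie in \([0,1]\), and their conditional expectations sum to at most \(S'\). Hence \(\E\exp(Y-2S')\leq1\).

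Apply Markov's inequality to this, and apply (\ref{bern}) to \(S\) and \(S'\) with \(\beta=\eps^2\) and \(t=\eps^{-4}\). Except with probability at most \(5\exp(-\eps^{-2}/3)\), we get
\[|S-Y-Q\mu|\leq2\eps^2Q\mu+4\eps^{-4}.\]
Each of these events shares samples with at most \((K+1)^4\) others, so by the Local Lemma they can all hold. In particular each space retains \((1\pm6\eps^2)Q\) samples.

Now choose a retained sample uniformly from each space. There are no conflicts, and the sum of \(f\) has expectation \((1\pm10\eps^2)\mu\pm5\eps^2\). Another application of (\ref{bern}) and the Local Lemma, with the same parameters, finishes the proof.
\end{proof}

\subsection{Placing a tree}
An \emph{arc} is an oriented edge of \(G\). Let \(m\) be the number of arcs, and \(\bar e\) the reverse of \(e\). The \emph{successors} of \(e\) are the arcs other than \(\bar e\) leaving its head. A \emph{walk} of length \(\ell\) is a sequence of arcs \(e_0,\dots,e_\ell\), each a successor of the previous one. Let \(P\) be the transition matrix which moves an arc to a uniformly random successor. The \emph{weight} of a walk is the product of its transition probabilities. Note that \(P\) is doubly stochastic and \(P(e,f)=P(\bar f,\bar e)\).

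Let \(P_0\) be the corresponding matrix in which \(e\) may also move to \(\bar e\). Considering one vertex at a time gives \(\|P-P_0\|\leq1/(d-2)\). Also \(P_0^2\) acts by averaging over the arcs leaving each vertex, applying the simple random walk, and evaluating at heads. So on functions of mean zero \(\|P^2\|\leq\lambda(G)+2/(d-2)\), and
\begin{equation}\label{mix}
\left|P^\ell(e,f)-1/m\right|\leq d^{-4\gamma\ell}\qquad(\ell\geq2).
\end{equation}

For \(\kappa\geq2\) let \(\rho_\kappa\in(1,2)\) solve \(\sum_{i=1}^\kappa\rho_\kappa^{-i}=1\), so that \(\rho_\kappa=2-\rho_\kappa^{-\kappa}\). Since \(a_\kappa(t)=2^{t-1}\) for \(1\leq t\leq\kappa\), induction gives
\begin{equation}\label{fib}
\rho_\kappa^t/2\leq a_\kappa(t)\leq\rho_\kappa^t\qquad(t\geq0).
\end{equation}
Fix \(\kappa=d-1\) in case (i) and \(\kappa=d-2\) in case (ii), and write \(\rho=\rho_\kappa=2-O(2^{-d})\). We have \(T=(1+o(1))\log n\). Both \(a_\kappa(t)\) and \(a_{d-1}(t)\) are \(\Theta(\rho^t)\) for \(0\leq t\leq2T\); this is our only use of the upper bound on \(n\) in (ii). In particular \(n=\Theta(\rho^T)\).

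Let \(\cT\) be the infinite tree with two adjacent roots of \emph{height} \(T-1\), in which a node of height \(\eta\) has \(d-1\) children, of heights \(\eta-1,\dots,\eta-d+1\). A node of height \(\eta\) is to be informed in round \(T-\eta\), and for \(|\eta|<T\) there are \(\Theta(n\rho^{-\eta})\) such nodes. A descendant of \(x\) is \emph{safe} if the height drops by at most \(\kappa\) at each step from \(x\) to it.

The \emph{frontier} \(F_h\) consists of the nodes of height at most \(h\) whose parents have height above \(h\); we let \(F_{T-1}\) consist of the roots. Let \(F_h^\eta\) be the set of frontier nodes of height \(\eta\). Fewer than \(d\) of these sets are nonempty, and each nonempty one has size \(\Theta(n\rho^{-h})\). We consider only the nonempty ones.

A \emph{placement at level} \(h\) gives the roots the arcs \(uv\) and \(vu\), and assigns the children of each placed node of height above \(h\) bijectively to the successors of its arc. If there are only \(d-2\) successors, we first \emph{discard} the lowest child and all its descendants. Safe descendants of placed nodes are never discarded. We identify a placed node with its arc, and say that it \emph{occupies} the head of that arc. For a set \(X\) of nodes, \(P^\ell(X,e)\) is the sum of \(P^\ell(x,e)\) over the placed \(x\in X\).

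A \emph{link} between placed nodes \(a\) and \(b\), possibly equal, is a walk of positive length from \(a\) to \(\bar b\). If there is no link of length \(1\), then distinct nodes occupy distinct vertices. Indeed, two nodes at one vertex must then have the same arc. Their parents (taking each root as the parent of the other) are again distinct nodes at one vertex, with a larger sum of heights, and this cannot continue indefinitely. We shall also use the following fact.
\begin{itemize}
\item[\((*)\)] Two different walks of length \(\ell\) which start at placed nodes and end at the same vertex yield a link of length at most \(2\ell+1\) between those nodes.
\end{itemize}
To see this, follow the first walk to the last position where they differ, and return along the second.

Put \(L=\lceil(\log d)^2\rceil\), \(\theta=1/(10L)\) and \(g=2T/(\gamma L)\); the girth exceeds \(10g\). To a level \(h\), where \(L^5\leq h<T\), we attach the parameters
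\begin{gather*}
\tau=\left\lfloor\frac hL\right\rfloor,\qquad r=\frac{h}{1000L},\qquad\eps=d^{-h/L^4},\qquad\delta=d\rho^{-h},\\
\psi(\ell)=d^{-(1-\theta)\ell-\theta r/4}+d^{-\gamma\ell-h/L}.
\end{gather*}
Each of \(d\), \(h\), \(2^\tau\) and \(1/\eps\) is \(d^{o(r)}\), while \(d^\tau=2^{o(h)}\) and \(\eps\leq d^{-L}\). Since \(d-2\geq d^{1-\theta/10}\), we also have
\begin{equation}\label{psi}
\begin{aligned}
(d-2)^{-\ell}&\leq d^{-\theta r/20}\psi(\ell)\leq\eps^7\psi(\ell)&&(\ell\geq r/3),\\
d^{-2\gamma\ell}&\leq d^{-T/L}\psi(\ell)&&(\ell>g).
\end{aligned}
\end{equation}

A placed frontier node is \emph{isolated} if it has no link of length at most \(10r\) to a frontier node. Let \(I^\eta\) be the set of isolated nodes of height \(\eta\). An arc \(e\) is \emph{\(s\)-open} if no walk of length at most \(s\) (including \(0\)) ending with \(e\) begins with an arc whose tail is occupied. It is \emph{open} if it is \((2r/5)\)-open. We call a placement at level \(h\) \emph{good}, with constants \(C\in[1,2]\) and \(c_1\in(0,1]\), if the following hold.
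\begin{enumerate}
\item[(A)] There is no link of length at most \(r\).
\item[(B)] \(P^\ell(F_h^\eta,e)\leq C|F_h^\eta|/m+\psi(\ell)\) for all \(\eta\), all arcs \(e\) and all \(\ell\geq r/3\).
\item[(C)] If \(h\leq T/2\), there are numbers \(w_\eta\geq0\) with \(\sum_\eta w_\eta\rho^\eta\geq c_1/d\) such that \(P^\ell(I^\eta,e)\geq w_\eta\) whenever \(e\) is open and \(h/10\leq\ell\leq h\).
\end{enumerate}
Here \(|F_h^\eta|\) includes discarded nodes. Let \(\nu_\ell=\max_eP^\ell(F_h,e)\). This is nonincreasing in \(\ell\), as \(P\) is doubly stochastic, and (B) gives
\begin{equation}\label{nu}
\nu_\ell\leq\begin{cases}
d^{1-(1-\theta)\ell}+d^{-\tau/2}&\text{for }\ell\geq r/3,\\
d^{-0.9\ell}&\text{for }r/3\leq\ell\leq\tau/2,\\
\delta&\text{for }\ell\geq h/100.
\end{cases}
\end{equation}

A vertex is \emph{outer} if it is not occupied by a node of height above \(h\). A walk \(e_0,\dots,e_\ell\) is \emph{clean} if the heads of \(e_1,\dots,e_{\ell-1}\) are unoccupied.

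\begin{lem}\label{clean}
Consider a good placement at a level \(h\leq T/2\).
\begin{enumerate}
\item[(a)] At most one arc into any outer vertex fails to be open. In particular an outer vertex has at most one occupied neighbour, and \(w_\eta\leq\delta\) for all \(\eta\).
\item[(b)] If \(e\) is \((r/3)\)-open and \((h+\tau)/10\leq\ell\leq h\), then the clean walks of length \(\ell\) from \(I^\eta\) to \(e\) have total weight at least \(w_\eta-2\delta d^{-r/4}\).
\end{enumerate}
\end{lem}

\begin{proof}
A node of height above \(h\) uses every edge at its vertex. So an arc from an occupied vertex to an outer one is either a frontier node or a successor of one, and it is the latter if its head is unoccupied. Consequently an arc into an outer vertex which is not open ends a walk of length at most \(2r/5+1\) from a frontier node. Two such arcs into one vertex would give a link of length at most \(4r/5+3\leq r\). This proves (a), the bound on \(w_\eta\) coming from (C) and (\ref{nu}).

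For (b), put \(j=\lfloor\tau/10\rfloor\), and consider a walk of length \(j\) to \(e\) from an arc which is not open. Extend it backwards by at most \(2r/5\) steps to an occupied vertex, and look at its last exit from the occupied vertices. This gives a walk \(z,f_1,\dots,f_t=e\), with \(z\in F_h\) and \(r/3<t\leq j+r\), which agrees with the original walk in its last \(\min(t,j+1)\) arcs. So by (\ref{nu}),
\[\sum_{f\text{ not open}}P^j(f,e)\leq\sum_{r/3<t\leq j+r}d^{\max(1,t-j)}\nu_t\leq d^{-r/4}.\]
Applying (C) with length \(\ell-j\) gives \(P^\ell(I^\eta,e)\geq w_\eta-\delta d^{-r/4}\).

Now take a walk \(e_0,\dots,e_\ell=e\) from \(F_h\) which is not clean, and let \(i<\ell\) be the last index for which the head of \(e_i\) is occupied. The first return to an occupied vertex yields a link, so \(i+1>r\). The arc \(e_{i+1}\) is a successor of a frontier node, so \(\ell-i>r/3\). For a given \(i\) these walks have total weight at most \(d\nu_{i+1}\nu_{\ell-i}\). One of the two lengths is at least \(h/20\), so this is at most \(\delta d^{1-0.3r}\). The sum over \(i\) is at most \(\delta d^{-r/4}\).
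\end{proof}

\subsection{The early rounds}
The placement at level \(T-1\) is good with \(C=1\). Here (A) holds by the girth. For (B) we use (\ref{psi}), together with uniqueness of walks for \(\ell\leq g\), and with (\ref{mix}) for \(\ell>g\). The next lemma is the heart of the proof.

\begin{lem}\label{step}
A good placement at a level \(h\geq2L^5\) extends to a placement at level \(h'=h-\tau\) satisfying \textup{(A)}, \textup{(B)} and \textup{(C)}, with \(C\) replaced by \((1+5\eps)C\). If \(h\leq T/2\) then \(c_1\) is replaced by \(c_1-2\eps\), and if \(h'\leq T/2<h\) it is replaced by an absolute positive constant.
\end{lem}

\begin{proof}
Primes denote the parameters of level \(h'\). For each placed \(x\in F_h\), let \(S_x\) consist of \(x\) and its descendants as far as \(F_{h'}\). We measure \emph{depth} from \(x\), and call a node of \(S_x\cap F_{h'}\) \emph{deep} if its depth is at least \(\tau/5\). Depths are at most \(\tau\), and \(S_x\) has at most \(A_i\) nodes of depth \(i\), where \(A_0=1\) and \(A_i=d\binom{\tau}{i-1}\). Thus \(|S_x|=d^{o(r)}\), and
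\begin{equation}\label{gen}
\sum_iA_id^{-\gamma i}\leq2d\exp(\tau d^{-\gamma})\leq1/\eps.
\end{equation}
If \(x\) has height \(\zeta\), then the sum of \(\rho^{\mathrm{height}}\) over its safe descendants in \(F_{h'}\) (possibly \(x\) itself) is \(\rho^\zeta\). Let \(A^*(\zeta,\eta)\) be the number of these which are deep and have height \(\eta\). Since \(\sum_{i<\tau/5}A_i\leq2^{3\tau/4}\leq\eps^2\rho^\tau\),
\begin{equation}\label{deep}
\sum_\eta A^*(\zeta,\eta)\rho^\eta\geq\rho^\zeta-\eps^2\rho^h.
\end{equation}

\underline{Step 1: Options and conflicts.} An option for \(x\) is a placement of \(S_x\), distributed by choosing all the bijections uniformly and independently. Options for distinct \(x\) and \(z\) conflict if they create a link between some \(a\in S_x\) and \(b\in S_z\), either of length at most \(r'\), or of length at most \(10r'\) with \(a\) or \(b\) deep.

We claim that a choice without conflicts satisfies (A) at level \(h'\) and makes every placed deep node isolated. By the girth there is no link of length at most \(3g\) inside one \(S_x\). So we need only exclude a link of length at most \(r'\) from a new node \(a\in S_x\) to a node \(b\) of height above \(h\). Precede such a link by the path from \(x\) to \(a\), to get a link from \(x\) to \(b\). Deleting its last arc gives a link from \(x\) to a child of \(b\). By (A) at level \(h\), we can repeat this until we have a link from \(x\) to some \(z\in F_h\), and \(z\neq x\) by the girth. This walk contains a link of length at most \(r'\) to \(z\) from a node on the path from \(x\) to \(a\), which is a conflict.

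For an option of \(x\), let \(X\) be the total probability of the options conflicting with it. A node of depth \(i\) in \(S_x\) is placed at an arc \(f\) with probability at most \(P^i(x,f)\), and every walk of length \(q\) has weight at least \(d^{-q}\). Hence
\[\E X\leq\sum_{i,j,q}A_iA_jd^q\nu_{i+j+q}.\]
By (A), the sum need only include the terms with \(q\leq r'\) and \(i+j+q>r\), and those with \(q\leq10r'\) and \(i+j\geq\tau/5\). By (\ref{nu}) the latter contribute at most \(d^{-\tau/10}\). In the former \(i+j>r-r'\), so
\[d^q\nu_{i+j+q}\leq d^{1+\theta r-(r-r')/2}d^{-\gamma(i+j)}+d^{r-\tau/2}.\]
As \(r-r'=(1-o(1))r/L\) and \(\theta r=r/(10L)\), it follows from (\ref{gen}) that \(\E X\leq d^{-r/(3L)}\leq\eps^{11}\).

Call an option \emph{admissible} if \(X\leq\eps^{10}/2\); this has probability at least \(1-2\eps\). We apply Lemma \ref{select} once, to the spaces conditioned on admissibility, with the tests described in Steps 2 and 3. Each test involves only nodes within distance \(2h\) of one arc, so we may take \(K=d^{3h}\leq\exp(1/\eps)\).

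\underline{Step 2: Property (B).} Fix \(\eta\), \(e\) and \(\ell\geq r'/3\). If \(\ell\leq2r'/5\), then (B) at level \(h'\) follows from (A), \((*)\) and (\ref{psi}). If \(d^{-2\gamma\ell}\leq1/m\), it follows from (\ref{mix}), since \(1/m\leq\eps\).

For the remaining \(\ell\leq h'\), consider the function \(P^\ell(S_x\cap F_{h'}^\eta,e)\) of an option of \(x\). It is at most \((d-2)^{-\ell}\) when \(\ell\leq g\), by \((*)\) and the girth, and at most \(2|S_x|d^{-2\gamma\ell}\) when \(\ell>g\), by (\ref{mix}). So by (\ref{psi}) it becomes a test on division by \(\eps^6\psi'(\ell)\).

Let \(A(\zeta,\eta,i)\leq A_i\) count the descendants in \(F_{h'}^\eta\), at depth \(i\), of a node of \(F_h^\zeta\). Before conditioning, the sum of our function over all \(x\) has expectation at most
\[\sum_{\zeta,i}A(\zeta,\eta,i)P^{i+\ell}(F_h^\zeta,e)\leq C|F_{h'}^\eta|/m+d\sum_iA_i\psi(\ell+i).\]
Now \(\psi(\ell+i)\leq d^{-\gamma i}\psi(\ell)\), and \(\psi(\ell)\leq d^{-\theta(r-r')/4}\psi'(\ell)\leq\eps^3\psi'(\ell)\). So by (\ref{gen}) the last term is at most \(\eps\psi'(\ell)\). The choice given by Lemma \ref{select} therefore satisfies
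\[P^\ell(F_{h'}^\eta,e)\leq(1+4\eps)C|F_{h'}^\eta|/m+\psi'(\ell).\]
This now holds for all \(r'/3\leq\ell\leq h'\). The case \(\ell>h'\) follows from the case \(\ell=h'\), because \(P\) is doubly stochastic and \(\psi'(h')\leq\eps|F_{h'}^\eta|/m\).

\underline{Step 3: Property (C).} Suppose first that \(h'\leq T/2<h\). By (\ref{mix}), every entry of \(P^\ell\) is at least \(1/(2m)\) for \(\ell\geq h'/10\). So we may take \(w'_\eta\) to be the number of placed deep nodes of height \(\eta\), divided by \(2m\). Summing (\ref{deep}) over the safe descendants of the roots in \(F_h\) gives
\[2m\sum_\eta w'_\eta\rho^\eta\geq2\rho^{T-1}-\eps^2\rho^h|F_h|=\Omega(n),\]
as required.

Now suppose that \(h\leq T/2\). For all \(\eta\), all \(e\) and \(h'/10\leq\ell\leq h'\), consider the sum of \(P^\ell(a,e)\) over the placed deep nodes \(a\in S_x\) of height \(\eta\). By (\ref{mix}) this is \(O(|S_x|\rho^{-2h})\), so it becomes a test on division by \(\delta d^{-\tau}\). Let \(\mu\) be the expectation of the undivided function, summed over \(x\), in the conditioned spaces. An arc which is open at level \(h'\) is \((r/3)\)-open at level \(h\). We claim that, for every such \((r/3)\)-open \(e\),
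\begin{equation}\label{mean}
\mu\geq\sum_\zeta A^*(\zeta,\eta)w_\zeta-\delta d^{-r/5}.
\end{equation}

Take an isolated node \(x\), a safe deep node \(a\in S_x\) of height \(\eta\) and depth \(i\), and a clean walk \(\omega=(e_0,\dots,e_{i+\ell})\) from \(x\) to \(e\). Let \(\mathcal E\) be the event, in the unconditioned space, that the path from \(x\) to \(a\) is placed along \(e_0,\dots,e_i\). Its probability is the weight of \(e_0,\dots,e_i\). By Markov's inequality,
\[\mu\geq\sum_{x,a,\omega}\mathrm{weight}(\omega)\left(1-2\eps^{-10}\,\E[X\mid\mathcal E]\right).\]
Since \((h+\tau)/10\leq i+\ell\leq h\), Lemma \ref{clean} shows that the weights sum to at least \(\sum_\zeta A^*(\zeta,\eta)w_\zeta-\delta d^{-r/4+o(r)}\). It remains to bound the terms involving \(X\).

A conflict comes from a link, of length \(q\) say, between nodes \(a_1\in S_x\) and \(b\in S_z\). Together with the paths from \(x\) to \(a_1\) and from \(b\) back to \(z\), it forms a walk \(\pi\) from \(x\) to \(\bar z\), of length \(t\leq3\tau\). As \(x\) is isolated, either \(q\leq r\) and \(t>10r\), or \(q\leq10r\) and \(t\geq\tau/5\). In both cases (\ref{nu}) gives
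\begin{equation}\label{half}
d^q\nu_{\lceil t/2\rceil}\leq d^{-3r}.
\end{equation}

Let \(e_0,\dots,e_s\) be the longest common initial segment of \(\pi\) and \(\omega\). Then \(s<t\), because \(\omega\) is clean and the head of \(\bar z\) is occupied. Given \(\mathcal E\), the probability that the paths to \(a_1\) and \(b\) are placed along \(\pi\) is at most \(2d^q\) times the weight of the part of \(\pi\) from \(e_s\) onwards. The factor \(d^q\) allows for the steps of the link, and the factor \(2\) for a sibling already placed at \(e_{s+1}\). Reverse this part of \(\pi\), and replace its last arc \(\bar e_s\) by \(e_{s+1}\). We obtain a walk of the same weight from \(z\) to \(e_{s+1}\), so the sum of these weights over \(z\) and \(\pi\) is at most \(P^{t-s}(F_h,e_{s+1})\).

Given \(x\) and \(z\), there are \(d^{o(r)}\) choices of \(a\), \(a_1\), \(b\), \(q\) and \(s\). Hence \(\sum\mathrm{weight}(\omega)\E[X\mid\mathcal E]\) is at most \(d^{o(r)}\) times the largest value of
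\[d^q\sum_fP^{s+1}(F_h,f)\,P^{t-s}(F_h,f)\,P^{i+\ell-s-1}(f,e).\]
One of the first two factors in the sum is at most \(\nu_{\lceil t/2\rceil}\) for every \(f\). What remains is a total weight of walks from \(F_h\) to \(e\) of one length, at least \(h/100\), and so is at most \(\delta\). By (\ref{half}) the expression is at most \(\delta d^{-3r}\), and (\ref{mean}) follows.

By Lemma \ref{select}, we may thus take \(w'_\eta\) to be the positive part of \((1-\eps)\sum_\zeta A^*(\zeta,\eta)w_\zeta-2\delta d^{-r/5}\). Using (\ref{deep}) and \(w_\zeta\leq\delta=d\rho^{-h}\), we conclude that
\[\sum_\eta w'_\eta\rho^\eta\geq(1-\eps)\frac{c_1}{d}-d^2\eps^2-2d^{2-r/5}\geq\frac{c_1-2\eps}{d}.\qedhere\]
\end{proof}

\subsection{The last rounds}
We apply Lemma \ref{step} for as long as possible. The values of \(\eps\) sum to at most \(\sum_{h\geq L^5}d^{-h/L^4}=o(1)\). So we reach a good placement at a level \(h\) with \(L^5\leq h<2L^5<T/2\), in which \(c_1\) is bounded below by an absolute positive constant. Fix this placement; the word outer will refer to it from now on.

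Put \(h_1=\lceil\gamma\log d\rceil\) and \(\alpha=2^{-h_1}=\Theta(d^{-\gamma})\). A \emph{middle node} is a proper descendant, of height at least \(h_1\), of a placed frontier node. Its depth is measured from that frontier node. Depths are at most \(h\), and no node has more than \(h\) middle children.

\begin{lem}\label{middle}
The middle nodes can be put on distinct unoccupied vertices, each adjacent to its parent, so that every outer vertex is adjacent to \(O(\alpha d)\) middle nodes, of which \(\Omega(\alpha d)\) have height \(h_1\).
\end{lem}

\begin{proof}
For an outer vertex \(y\), a \emph{route of depth \(i\) to \(y\)} is a middle node of depth \(i\), together with a clean walk of length \(i+1\) from its frontier ancestor to an arc with head \(y\). Such a walk has weight \((1+o(1))d^{-i-1}\). Let \(W(y,i)\) be \(d^{-i}\) times the number of these routes, and define \(W^*(y,i)\) likewise using only nodes of height \(h_1\). We first show that
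\begin{equation}\label{routes}
\sum_iW(y,i)=O(\alpha d),\qquad\sum_iW^*(y,i)=\Omega(\alpha d).
\end{equation}

If \(i+1<r/3\), then \(W(y,i)\leq(h/d)^i\leq1\) by (A) and \((*)\). Otherwise we apply (B) to each arc into \(y\). The terms involving \(\psi\) contribute \(O(d^3h^i\psi(i+1))\leq1\) to \(W(y,i)\). Since \(\cT\) has \(O(\alpha n)\) nodes of height at least \(h_1\), the other terms contribute \(O(d^2\alpha n/m)=O(\alpha d)\) in total.

For the lower bound, the number of descendants of height \(h_1\) and depth at least \(h/9\) of a frontier node of height \(\eta\) lies between \(\alpha\rho^\eta/2-2^{2h/3}\) and \(2^h\). At least \(d-2\) arcs into \(y\) are open, and \(\delta=O(d2^{-h})\). So Lemma \ref{clean} gives
\[\sum_iW^*(y,i)\geq\tfrac13\alpha d^2\sum_\eta w_\eta\rho^\eta-o(1)=\Omega(\alpha d).\]

To keep different depths apart, colour the unoccupied vertices uniformly and independently with \(1,\dots,h\). A route with walk \(e_0,\dots,e_{i+1}\) is \emph{proper} if the head of \(e_j\) has colour \(j\) for \(1\leq j\leq i\). Fix \(y\) and \(i\), and let \(W_j\) be \(d^{-i}h^{i-j+1}\) times the number of routes correctly coloured in positions \(j,\dots,i\). Thus \(W_{i+1}=W(y,i)\).

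By the girth, the vertex \(z\) in position \(j\) is at distance exactly \(i+1-j\) from \(y\), and determines the rest of the walk. At most \(h^{i-j}d^j\) routes have \(z\) in this position, by the upper bound in (\ref{routes}) applied to \(z\) (or by Lemma \ref{clean}(a) if \(j=1\)). So, given the colours nearer to \(y\), the quantity \(W_j\) is a sum of independent terms in \([0,h]\), with mean \(W_{j+1}\).

Apply (\ref{bern}) with \(\beta=d^{-1/10}\) and \(t=d^{1/5}\) to each \(W_j/h\), to the analogous quantities for \(W^*\), and to the number of neighbours of \(y\) of each colour. Each event depends only on colours within distance \(h+1\) of \(y\). So the Local Lemma gives a colouring in which every outer vertex has \((1\pm2d^{-1/10})d/h\) neighbours of each colour, and in which (\ref{routes}) remains true when we count only proper routes and replace \(d^{-i}\) by \((h/d)^i\).

Consider the experiment in which each middle node of depth \(j\) independently picks a uniformly random neighbour of its parent with colour \(j\). Let \(Z(y)\) count the middle nodes adjacent to \(y\) whose parents are not at \(y\), and let \(Z^*(y)\) count those of height \(h_1\). We have shown that \(\E Z(y)=O(\alpha d)\) and \(\E Z^*(y)=\Omega(\alpha d)\).

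We now fix the outcome one depth at a time, using Lemma \ref{select} with \(\eps=d^{-\gamma/20}\) and \(K=d^{O(h)}\), so as to preserve these estimates for the conditional expectations. The options of a node of depth \(j\) are its possible vertices, and options of two nodes conflict if they use the same vertex. By the estimate for \(Z\), or by Lemma \ref{clean}(a) if \(j=1\), a vertex of colour \(j\) is adjacent to \(O(\alpha d)\) nodes of depth \(j-1\). So the options conflicting with a given one have total probability \(O(\alpha h^2)\leq\eps^{10}\).

The tests assign to an option the conditional expected contribution of the node and its descendants to \(Z(y)\), or to \(Z^*(y)\). There is at most one short path from the chosen vertex to \(y\), so each value is at most \((2h^2/d)^s\leq1\) for some \(s\geq0\). Over at most \(h\) steps, the conditional expectations change by a factor \((1\pm\eps)^h=1+o(1)\) and an additive term \(O(h\eps^{-5})=o(\alpha d)\). Finally, at most \(h\) middle nodes adjacent to \(y\) are not counted by \(Z(y)\).
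\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Place the middle nodes as in Lemma \ref{middle}. Let \(j_0\) be the largest integer such that at least \(n\) undiscarded nodes have height at least \(j_0\). Counting all nodes, and counting the safe descendants of the roots, shows that \(|j_0|=O(1)\). Keep every undiscarded node of height above \(j_0\), and enough of height \(j_0\) to make \(n\) in all. Vacate the vertices of any frontier nodes not kept.

Let \(U\) be the set of vertices now unoccupied. These are all outer, \(|U|=(1-o(1))n\), and every outer vertex has \((1-o(1))d\) neighbours in \(U\). For \(j_0\leq j<h_1\), let \(u_j\) be the number of kept nodes of height \(j\) still to be placed, and let \(C_j\) be the set of undiscarded nodes with height in \((j,h]\). Then \(\sum u_j=|U|\). Each node of \(C_j\) has one child of height \(j\), and these are exactly the unplaced, undiscarded nodes of that height. So \(u_j\leq|C_j|\), with equality for \(j>j_0\).

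We split \(U\) into sets \(U_j\) of size \(u_j\), so that every outer vertex has at least \((u_j/n-4d^{-1/4})d/2\) neighbours in \(U_j\). To do so, divide \(U\) into blocks of size between \(d\) and \(2d\), and give its vertices independent uniform labels in \([0,1]\). By (\ref{bern}) and the Local Lemma, we can ensure the following for every block, and for the neighbourhood in \(U\) of every outer vertex: for all \(s\in[0,1]\), the proportion of labels below \(s\) is \(s\pm d^{-1/4}\). (It is enough to control multiples of \(1/d\), with half this error.) The same then holds for \(U\), and we cut \(U\) into intervals of the required sizes in order of label.

For \(j=h_1-1,\dots,j_0\) in turn, we match \(U_j\) into the vertices occupied by \(C_j\), and use the matching to place the nodes of height \(j\). When \(j=j_0\), it does not matter which nodes of \(C_j\) receive a child. To find the matching, recall that by the mixing lemma the number of edges between disjoint sets \(X\) and \(Y\) is
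\[(1+o(1))d|X||Y|/n\pm d^{1-c}\sqrt{|X||Y|},\]
where \(d^{-c}=o(\alpha)\). So two disjoint sets of size \(\Omega(\alpha n)\) are joined by an edge. Also, if \(|Y|<|X|\) and each vertex of \(X\) has \(\Omega(\alpha d)\) neighbours in \(Y\), then \(|X|=\Omega(\alpha n)\).

Suppose that Hall's condition fails for \(X\subseteq U_j\), with neighbourhood \(Y\) in \(C_j\). Since \(C_j\) contains the middle nodes of height \(h_1\), Lemma \ref{middle} gives \(|X|=\Omega(\alpha n)\). Thus \(u_j=\Omega(\alpha n)\), and every outer vertex has \(\Omega(\alpha d)\) neighbours in \(U_j\). The neighbours of \(C_j\setminus Y\) in \(U_j\) lie in the smaller set \(U_j\setminus X\), so \(|C_j\setminus Y|=\Omega(\alpha n)\) too. But no edge joins \(X\) to \(C_j\setminus Y\), a contradiction.

We now have a spanning tree. Let \(u\) call \(v\), and let every other node of height \(\eta\) be called by its parent in round \(T-\eta\). The last round is \(T-j_0\). Before it, a node of height above \(h\) makes calls until it has used all its edges, and every other informed node makes a call in every round. So the broadcast is perfect.
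\end{proof}

\section{Extremal Broadcast Networks}

To apply Theorem \ref{main} we need expanders of every order, with some edges specified in advance.

\subsection{Expanders with prescribed degrees}
We use a switching argument of a standard kind (compare \cite{MWW}), and the following lemma of Bilu and Linial \cite{BL}.

\begin{lem}\label{bl}
Let \(A\) be a real symmetric matrix whose rows have \(\ell_1\)-norm at most \(R\) and whose diagonal entries have absolute value at most \(\beta\), where \(0<\beta\leq R\). If \(|x^{\mathsf T}Ay|\leq\beta\|x\|\|y\|\) for all \(0\)-\(1\) vectors \(x,y\) with disjoint supports, then \(A\) has spectral radius \(O(\beta(\log(R/\beta)+1))\).
\end{lem}

\begin{lem}\label{exist}
Let \(d\) be sufficiently large and \(n\geq2^{\sqrt d}\). Prescribe a degree \(d-1\) or \(d\) for each of \(n\) vertices, with even sum, and let \(H\) be a forest on these vertices which exceeds none of these degrees. Then some graph \(G\supseteq H\) has the prescribed degrees, girth at least \(\frac13\log_dn\), and \(\lambda(G)\leq d^{-1/10}\).
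\end{lem}

\begin{proof}
Put \(g=\lfloor\frac13\log_dn\rfloor\), and consider the multigraphs, with loops allowed, which contain \(H\) and have the prescribed degrees. A \emph{switching} takes edges \(uv\) and \(xy\) outside \(H\), at distance more than \(g\), and replaces them by \(ux\) and \(vy\). Every cycle it creates has length more than \(g\), or at least twice the old girth. Choose a multigraph of largest girth and, subject to this, with fewest shortest cycles. Its girth exceeds \(g\), as otherwise we could improve it by switching an edge of a shortest cycle.

Now let \(G\) be uniformly random among those of girth more than \(g\). This class is closed under switchings. Put \(\xi=d^{-1/4}\), and condition on the presence of at most \(\xi dn\) further edges. If another given edge \(uv\notin H\) is present, at least \((d-3)n-2\xi dn-8d^{g+1}\) switchings remove it and respect the conditioning. Each graph arises in this way at most \(d^2\) times. So \(uv\) has conditional probability at most \(p=(1+3\xi)d/n\).

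Let \(X\) and \(Y\) be disjoint sets, of sizes \(x\leq y\). Let \(Z\) count the edges of \(G-H\) between them, and put \(\mu=pxy\) and \(s=\lfloor\xi dy\rfloor\). Then \(\E[Z(Z-1)\cdots(Z-s+1)]\leq\mu^s\), so
\[\Pr\left(Z\geq(1+\xi)\mu+s\right)\leq\min\left\{(1+\xi)^{-s},(3\mu/s)^s\right\}.\]
The first bound is at most \(\exp(-y\sqrt d/3)\), and we use it for \(y\geq n/d\). For \(y<n/d\) the second is at most \((y/n)^{s/2}\). There are at most \((3n/y)^{2y}\) pairs \(X,Y\) for each \(y\). So by a union bound we may fix \(G\) such that, for all \(X\) and \(Y\), the number \(e(X,Y)\) of edges between them satisfies
\begin{equation}\label{upper}
e(X,Y)\leq dxy/n+O(\xi dy).
\end{equation}
Here we used that \(H\) contributes at most \(2y\) edges.

Averaging (\ref{upper}) over the bipartitions of \(X\) shows that \(X\) spans at most \(dx^2/(2n)+O(\xi dn)\) edges. Applying (\ref{upper}) also to \(X\) and the complement of \(X\cup Y\), and summing the degrees in \(X\), we get \(e(X,Y)\geq dxy/n-O(\xi dn)\). Trivially \(0\leq e(X,Y)\leq dx\). Taking the geometric mean of the two error bounds on each side gives
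\[\left|e(X,Y)-dxy/n\right|=O\left(d^{7/8}\sqrt{xy}\right).\]
By Lemma \ref{bl}, the adjacency matrix is within \(O(d^{7/8}\log d)\) of a matrix of rank one in operator norm. Normalizing by the degrees gives \(\lambda(G)=O(d^{-1/8}\log d)\).
\end{proof}

\subsection{Graphs of given maximum degree}\label{sec:deg}
The bound \(N(d,t)\leq M(d,t)\) plays the part of the Moore bound. It is attained by hypercubes for \(t\leq d\), and by the graphs of \cite{DFF,KH} for \(t=d+1\). For fixed \(d\) and growing order, the constructions of \cite{BHLP,CGV,LP} match the resulting bound on the number of rounds up to a constant factor. We show that for large \(d\) there is no gap at all.

\begin{thm}\label{moore}
For all sufficiently large \(d\) and every \(t\geq1\),
\[N(d,t)=M(d,t).\]
Moreover, whenever \(n\leq M(d,t)\) and \(dn\) is even, there is a graph on \(n\) vertices with maximum degree at most \(d\) and broadcast time at most \(t\).
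\end{thm}

\begin{proof}
Since \(M(d,t)\) is even, it is enough to prove the second statement. If \(n\geq2^{\sqrt d}\), apply Theorem \ref{main} to a \(d\)-regular graph from Lemma \ref{exist}. If \(n\) is smaller, but above a suitable absolute constant, do the same with the even degree \(d'\in\{\lceil\log n\rceil,\lceil\log n\rceil+1\}\). Then \(d'\leq d\), and the broadcast time is \(\lceil\log n\rceil\leq t\). For bounded \(n\), take \(K_n\).
\end{proof}

For odd \(dn\) there is a correction. Some vertex must have degree less than \(d\), and as originator it loses the call in round \(d\) and everything descending from it. So it informs at most
\[M^-(d,t)=M(d,t)-\sum_{j\leq t-d}a_{d-1}(j)\]
vertices in \(t\) rounds.

\begin{thm}\label{maxdeg}
Let \(n\) be sufficiently large and \(t=\lceil\log n\rceil\). Then \(D(n)\) is the least \(d\geq2\) such that
\[n\leq\begin{cases}M(d,t)&\text{if }dn\text{ is even},\\M^-(d,t)&\text{if }dn\text{ is odd}.\end{cases}\]
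\end{thm}

\begin{proof}
Let \(d\) be this least value; we have seen that \(D(n)\geq d\). Clearly \(3\leq d\leq t+1\), so \(n\geq2^{\sqrt d}\). By (\ref{fib}), and since \(3/2\leq\rho_{d-1}\leq2(1-2^{-d})\),
\[2^{t-1}<M(d,t)\leq4\rho_{d-1}^t\leq2^{t+2}\exp(-t2^{-d}).\]
Hence \(t<2^{d+2}\), and in particular \(d\) is large. If \(dn\) is even, we are done by Theorem \ref{moore}.

Otherwise take a graph from Lemma \ref{exist} with exactly one vertex of degree \(d-1\). By case (ii) of Theorem \ref{main}, it has a perfect broadcast from every originator. Suppose that one of these lasts more than \(t\) rounds. In its first \(t\) rounds it falls short of the count \(M(d,t)\) only through at most one missing call, which would have been made in round \(d\) or later. So it has already informed at least \(M^-(d,t)\geq n\) vertices, a contradiction.
\end{proof}

\subsection{The broadcast function}\label{sec:edges}
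As far as we know, the only infinite families for which \(B(n)\) was previously determined are \(B(2^k)=k2^{k-1}\) and \(B(2^k-2)=(k-1)(2^{k-1}-1)\). Labahn \cite{Labahn} gave a lower bound for \(B(2^k-1)\) and showed that it is attained for \(k=6\), and Harutyunyan \cite{Har} settled the case \(k=7\). Sacl\'e \cite{Sacle} gave lower bounds for \(n=2^k-3,\dots,2^k-6\). The lower bounds in the next theorem are those of Labahn and Sacl\'e; we include the short argument.

\begin{thm}\label{edges}
For all sufficiently large \(k\),
\[B(2^k-1)=\left\lceil\frac{k^2(2^k-1)}{2(k+1)}\right\rceil\quad\text{and}\quad B(2^k-6)=\left\lceil\frac{(k-1)^2(2^k-6)}{2k}\right\rceil.\]
\end{thm}

\begin{proof}
Let \((n,d)\) be \((2^k-1,k)\) or \((2^k-6,k-1)\). We must show that \(B(n)=\lceil d^2n/(2d+2)\rceil\).

In a broadcast, charge a vertex \(2^{k-s}\) for each round \(s\leq k\) in which it is already informed but makes no call. The number of vertices informed after \(k\) rounds is \(2^k\) minus the total charge. Consider a vertex of degree \(k-j\) informed in round \(s\), where for this purpose the originator has \(s=1\). It is idle in at least \(j+1-s\) rounds, and so is charged at least
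\begin{equation}\label{charge}
\max\{0,2^{j+1-s}-1\}.
\end{equation}
Equality holds in a perfect broadcast lasting more than \(k\) rounds.

In a broadcast graph, every originator has a broadcast of total charge \(1\) in the first case, and \(6\) in the second. Nobody can then be idle in the first two rounds. An originator of degree less than \(d-1\) would be charged at least \(3\) or \(7\) respectively. If the originator and all its neighbours had degree \(d-1\), the total would be at least \(1+1\) or \(3+3+1\). So the minimum degree is at least \(d-1\), and the set \(W\) of vertices of degree at least \(d\) is dominating. The degree sum is therefore at least
\[(d-1)n+\sum_{w\in W}\frac{\deg(w)+1}{d+1}\geq(d-1)n+\frac{n}{d+1}=\frac{d^2n}{d+1}.\]

For the upper bound, let \(q\) be the least integer with \(q\geq n/(d+1)\) and \((d-1)n+q\) even. Take a spanning forest \(H\) of \(q\) stars, each with at most \(d\) leaves. Prescribe degree \(d\) for the centres and \(d-1\) for the leaves. The graph \(G\) given by Lemma \ref{exist} has exactly \(\lceil d^2n/(2d+2)\rceil\) edges.

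Every vertex lies on an edge with an end of degree \(d\), and Theorem \ref{main} gives a perfect broadcast from it starting along this edge. Suppose that this lasts more than \(k\) rounds. By (\ref{charge}), the total charge is at most \(0+1\) in the first case. In the second it is at most \(1+3\) from the ends of the first edge, plus \(1+1\) from the two vertices informed in round \(2\). So all \(n\) vertices are informed after \(k\) rounds, a contradiction. Thus \(G\) is a broadcast graph.
\end{proof}

Our proof needs \(d\) to be very large, and we have not tried to estimate the threshold. It remains open for which small degrees Theorem \ref{moore} holds, and whether the formulae of Theorem \ref{edges} are valid for every \(k\geq4\).

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, \emph{The linear arboricity of graphs}, Israel J. Math. \textbf{62} (1988), pp. 311--325.
\bibitem{AS} N.~Alon, J.H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, Hoboken (2016).
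\bibitem{AFH} S.C.~Altay, M.~Fakharan, H.A.~Harutyunyan, \emph{A general upper bound on broadcast function \(B(n)\) using Kn\"odel graph}, arXiv:2611.34167 (2026).
\bibitem{AHR} A.~Averbuch, R.~Hollander Shabtai, Y.~Roditty, \emph{Efficient construction of broadcast graphs}, Discrete Appl. Math. \textbf{171} (2014), pp. 9--14.
\bibitem{BHLP} J.-C.~Bermond, P.~Hell, A.L.~Liestman, J.G.~Peters, \emph{Broadcasting in bounded degree graphs}, SIAM J. Discrete Math. \textbf{5} (1992), pp. 10--24.
\bibitem{BL} Y.~Bilu, N.~Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006), pp. 495--519.
\bibitem{CGV} R.M.~Capocelli, L.~Gargano, U.~Vaccaro, \emph{Time bounds for broadcasting in bounded degree graphs}, in: Graph-Theoretic Concepts in Computer Science, Lecture Notes in Comput. Sci. \textbf{411}, Springer (1990), pp. 19--33.
\bibitem{DFF} M.J.~Dinneen, M.R.~Fellows, V.~Faber, \emph{Algebraic constructions of efficient broadcast networks}, in: Applied Algebra, Algebraic Algorithms and Error-Correcting Codes, Lecture Notes in Comput. Sci. \textbf{539}, Springer (1991), pp. 152--158.
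\bibitem{EGJ} S.~Ehard, S.~Glock, F.~Joos, \emph{Pseudorandom hypergraph matchings}, Combin. Probab. Comput. \textbf{29} (2020), pp. 868--885.
\bibitem{FHMP} A.~Farley, S.~Hedetniemi, S.~Mitchell, A.~Proskurowski, \emph{Minimum broadcast graphs}, Discrete Math. \textbf{25} (1979), pp. 189--193.
\bibitem{FH} P.~Fraigniaud, H.A.~Harutyunyan, \emph{Sparse relaxed broadcast graphs}, arXiv:2607.07260 (2026).
\bibitem{GP} M.~Grigni, D.~Peleg, \emph{Tight bounds on minimum broadcast networks}, SIAM J. Discrete Math. \textbf{4} (1991), pp. 207--222.
\bibitem{Har} H.A.~Harutyunyan, \emph{An efficient vertex addition method for broadcast networks}, Internet Math. \textbf{5} (2008), pp. 211--225.
\bibitem{KH} L.H.~Khachatrian, H.S.~Haroutunian, \emph{Construction of new classes of minimal broadcast networks}, in: Proc. Third International Colloquium on Coding Theory, Dilijan (1990), pp. 69--77.
\bibitem{Labahn} R.~Labahn, \emph{A minimum broadcast graph on 63 vertices}, Discrete Appl. Math. \textbf{53} (1994), pp. 247--250.
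\bibitem{LP} A.L.~Liestman, J.G.~Peters, \emph{Broadcast networks of bounded degree}, SIAM J. Discrete Math. \textbf{1} (1988), pp. 531--540.
\bibitem{MWW} B.D.~McKay, N.C.~Wormald, B.~Wysocka, \emph{Short cycles in random regular graphs}, Electron. J. Combin. \textbf{11} (2004), R66.
\bibitem{Sacle} J.-F.~Sacl\'e, \emph{Lower bounds for the size in four families of minimum broadcast graphs}, Discrete Math. \textbf{150} (1996), pp. 359--369.

\end{thebibliography}
\end{document}
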